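\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathbb{P}^2}
\newcommand{\s}{\mathbb{P}^1}
\newcommand{\m}{\longrightarrow}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Homology of spaces of rational $J$-holomorphic curves in $\p$ without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Segal, the space of based holomorphic spheres of degree $k$ in $\p$ approximates the double loop space of $\p$ as $k$ grows. Miller showed that part of this statement survives for every almost complex structure $J$ compatible with the standard symplectic form: the based $J$-holomorphic spheres of degree $k$ carry all the homology of their component of the double loop space in dimensions $j\leq 3k-3$. We give a short proof, which yields the range $j\leq 3k$. Intersecting a curve with three $J$-holomorphic lines produces three polynomials. We show that this defines a proper retraction of a cobordism between the $J$-holomorphic and holomorphic mapping spaces, and then apply Poincar\'e duality.
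\end{abstract}

\section{Introduction}

Every $J$-holomorphic sphere in $\p$ is in particular a continuous map, and one can ask how much of the topology of the continuous mapping space is seen by these spheres. We begin with notation. Let $\omega$ be the Fubini--Study form, scaled so that a line has area $1$, and fix a point $m_0\in\p$. A smooth almost complex structure $J$ is called compatible if $\omega(\cdot,J\cdot)$ is a Riemannian metric. The standard complex structure is denoted $J_0$, and $k$ is always a positive integer.

\begin{definition}
We write $\Omega^2_k\p$ for the space of continuous maps $u:\s\m\p$ of degree $k$ with $u(\infty)=m_0$. We write $\Hol_k^*(\s,(\p,J))$ for the space of those that are $J$-holomorphic, with the $C^\infty$ topology, and $i$ for its inclusion into $\Omega^2_k\p$.
\end{definition}

For the standard complex structure, the question was answered by G. Segal [Se, Section 1].

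\begin{theorem}\label{segal}
The map $i:\Hol_k^*(\s,(\p,J_0))\m\Omega^2_k\p$ is bijective on $\pi_j$ for $j<3k$ and onto for $j=3k$. In particular, it is onto on $H_j$ for $j\leq 3k$.
\end{theorem}

Y. Eliashberg asked whether Segal's theorem holds for all compatible almost complex structures. In [Mi], J. Miller gave a partial answer by proving that, for every such structure on $\p$, the map $i$ is onto on $H_j$ for $j\leq 3k-3$. Our aim is a simpler proof of Miller's theorem. The proof also recovers Segal's range.

\begin{theorem}\label{main}
For every compatible almost complex structure $J$ on $\p$, the map $i:\Hol_k^*(\s,(\p,J))\m\Omega^2_k\p$ is onto on $H_j$ for all $j\leq 3k$.
\end{theorem}

The proof in [Mi] builds curves of degree $k$ by analytically gluing $k-1$ lines to a fixed line. A sequence of homotopies then relates this gluing map to the action of the little $2$-disks operad on holomorphic maps [BM], whose effect on homology is known from the stable splitting of [CCMM]. The extension to higher genus in [Mi2] also rests on gluing. We use no gluing, operads or stable splittings.

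Instead we go back to Segal's description of a based holomorphic map by the roots of three polynomials. These roots are the points at which the map meets the three coordinate lines, and in this form they make sense for any $J$. So each $J$-holomorphic map determines a holomorphic map of the same degree. The main observation is that this assignment is proper: a bubble would meet all three lines, and would therefore force the three polynomials to have a common root.

Section 2 lists the standard facts about $J$-holomorphic curves that we need. In section 3, we show that any path of compatible structures from $J_0$ to $J$ gives an oriented, noncompact cobordism between the two mapping spaces. The method there is the automatic transversality of [G], [HLS] and [IS], together with a bound on the number of critical points of a curve. That bound is a weak form of the Pl\"ucker formulas, which Sikorav established for $J$-holomorphic curves in [S]. We prove it directly by projecting from a point, a device used by Duval in [D]. In section 4, we use three lines to retract the cobordism properly onto its holomorphic end. (For integrable targets, maps meeting divisors positively also play a role in [DT].) In section 5, we deduce Theorem \ref{main} by the classical argument that a map of degree one is onto in homology.

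\section{Review of properties of $J$-holomorphic curves}

This section states the results that we quote. The space of compatible almost complex structures is contractible [G], so we may fix a smooth path $J_t$, $t\in[0,1]$, in it from $J_0$ to the structure of Theorem \ref{main}. In the statements below, $J$ is any compatible structure. We write $x$ and $y$ for the real and imaginary parts of a local coordinate $z$ on $\s$.

The first result is the similarity principle [MS, Theorem 2.3.5].

\begin{theorem}\label{similarity}
Let $A$ and $C$ be smooth real $2\times 2$ matrix functions on a disk, with $A^2=-1$, and let $s$ be a smooth $\R^2$-valued solution of
\begin{equation}\label{CR}
s_x+As_y+Cs=0.
\end{equation}
Near any zero of $s$ one can write $s(z)=\Psi(z)h(z)$, where $h$ is a holomorphic function and $\Psi(z):\C\m(\R^2,A(z))$ is a complex linear isomorphism depending continuously on $z$.
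\end{theorem}

\begin{corollary}\label{zeros}
Let $s\not\equiv 0$ be a section of a complex line bundle $E$ over $\s$. Suppose that in real local trivializations it satisfies equations of the form \eqref{CR}, with $A$ the complex structure of $E$. Then near each zero $z_0$, the function $|s(z)|$ is comparable to $|z-z_0|^\nu$ for some integer $\nu\geq1$, and these orders $\nu$ add up to $\deg E$.
\end{corollary}

\begin{proof}
The set of points near which $s$ vanishes identically is open. By Theorem \ref{similarity} it is also closed, so it is empty. Hence each zero is isolated, and its order and its topological index both equal the order of $h$.
\end{proof}

Next is positivity of intersections; see [Mc] or [MS, Section 2.6 and Appendix E].

\begin{theorem}\label{positivity}
Let $L\subset\p$ be an embedded $J$-holomorphic sphere, and let $u:\s\m\p$ be a $J$-holomorphic map whose image is not contained in $L$. Then $u^{-1}(L)$ is finite. The local intersection number at each of its points is positive, and it equals $1$ only if the intersection is transverse.
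\end{theorem}

\begin{definition}
A $J$-line is the image of a $J$-holomorphic map $\s\m\p$ of degree one.
\end{definition}

\begin{theorem}\label{lines}
Every $J$-line is an embedded sphere. Two distinct points $p,q\in\p$ lie on a unique $J_t$-line, and this line depends smoothly on $(p,q,t)$.
\end{theorem}

This is due to Gromov [G, 2.4.A]; see also [S, 2.F and 3.A]. The smoothness, in $t$ just as in $p$ and $q$, comes from the implicit function theorem, the linearized problem being the case $d=1$ of Lemma \ref{linebundle} below. By Theorem \ref{positivity}, two distinct $J$-lines meet exactly once, and transversely.

We need only the weak form of Gromov compactness given in [MS, Theorem 4.6.1].

\begin{theorem}\label{compactness}
Let $t_n\to t$, and let $u_n:\s\m\p$ be $J_{t_n}$-holomorphic of degree $k$. After passing to a subsequence, there are a finite set $Z\subset\s$ and a possibly constant $J_t$-holomorphic map $u:\s\m\p$ such that $u_n\to u$ in $C^\infty$ on compact subsets of $\s-Z$, and
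$$\lim_{\epsilon\to0}\ \lim_{n\to\infty}\int_{B_\epsilon(z)}u_n^*\omega>0\qquad\text{for every }z\in Z.$$
\end{theorem}

\begin{definition}
A Cauchy--Riemann operator on a complex vector bundle $E$ over $\s$ is an operator $D=\bar\partial+R:\Gamma(E)\m\Omega^{0,1}(E)$, where $\bar\partial$ comes from a holomorphic structure on $E$ and $R$ is a complex antilinear bundle map.
\end{definition}

By the Riemann--Roch theorem, $D$ has real index $2\rank E+2\deg E$. Its kernel and cokernel are the same on smooth sections as on Sobolev completions [MS, Appendix C]. The linearization of the $J$-holomorphic curve equation at a solution $u$ is a Cauchy--Riemann operator $D_u$ on $u^*T\p$ [MS, Section 3.1].

\section{Higher degree maps and automatic transversality}

The goal of this section is to show that the following space is a manifold, with no genericity assumption on the path $J_t$.

\begin{definition}
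Let $\M_t=\Hol_k^*(\s,(\p,J_t))$, and let $\M\subset[0,1]\times C^\infty(\s,\p)$ be the space of pairs $(t,u)$ with $u\in\M_t$.
\end{definition}

We start with the genus zero case of automatic transversality for line bundles [G], [HLS].

\begin{lemma}\label{linebundle}
Let $D$ be a Cauchy--Riemann operator on a line bundle $E$ of degree $d\geq0$, and let $z_0,\dots,z_d\in\s$ be distinct. Then $\xi\mapsto(D\xi,\xi(z_0),\dots,\xi(z_d))$ is bijective. In particular, $\xi\mapsto(D\xi,\xi(\infty))$ maps $\Gamma(E)$ onto $\Omega^{0,1}(E)\oplus E_\infty$.
\end{lemma}

\begin{proof}
The first map has index $0$. An element of its kernel has at least $d+1$ zeros, so it vanishes by Corollary \ref{zeros}.
\end{proof}

Let $u$ be a $J$-holomorphic sphere of degree $k$. Following [IS], we break $u^*T\p$ into two line bundles. Write $D_u=\bar\partial+R$. Holomorphic changes of coordinate preserve solutions, so $D_u(du(X))=0$ for every local holomorphic vector field $X$ on $\s$. Applying this to $X$ and to $\sqrt{-1}X$ shows that $\bar\partial$ and $R$ both annihilate $du(X)$. Thus $du:T\s\m u^*T\p$ is a nonzero holomorphic bundle map.

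Let $c(u)$ be the number of zeros of $du$, counted with their orders. The image of $du$ lies in a holomorphic line subbundle $T_u$ of degree $2+c(u)$, and $R$ vanishes on $T_u$ by continuity. Hence $D_u$ induces Cauchy--Riemann operators on $T_u$ and on $N_u=u^*T\p/T_u$. Since $u^*T\p$ has degree $3k$, the bundle $N_u$ has degree $3k-2-c(u)$.

\begin{lemma}\label{critical}
Every $J$-holomorphic map $u:\s\m\p$ of degree $k$ satisfies $c(u)\leq 2k-2$.
\end{lemma}

\begin{proof}
Choose a point $p$ outside the image of $u$. Every point $q\neq p$ lies on a $J$-line missing $p$, namely the one joining $q$ to any point off the $J$-line $\overline{pq}$. Fix a $J$-line $L$ missing $p$, and define
$$\pi:\p-\{p\}\m L,\qquad \pi(q)=\overline{pq}\cap L.$$
This map is smooth by Theorem \ref{lines}. It is a submersion, because projecting $L$ from $p$ onto a $J$-line that contains $q$ and misses $p$ gives a smooth section of $\pi$ through $q$.

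The fibers of $\pi$ are $J$-holomorphic, so $J$ induces a complex structure on the bundle $Q=T(\p-\{p\})/\ker d\pi\cong\pi^*TL$. Along $L$, the complex line bundle $Q$ is isomorphic to $TL$, which has degree $2$. Removing a point does not change $H_2(\p)$, so $u$ is homologous to $kL$ in $\p-\{p\}$. Therefore $u^*Q$ has degree $2k$, and $f=\pi\circ u$ has degree $k$. It follows that $df$ is a nonzero section of the line bundle $\Hom_\C(T\s,u^*Q)$, which has degree $2k-2$.

In local coordinates on $\s$ and $L$, the complex linearity of $df$ reads $f_x+Af_y=0$, where $A(z)$ is the complex structure of $Q_{u(z)}$. The section $df$ is represented by $s=f_x$. Differentiating in $x$ and using $f_y=As$ gives
$$s_x+As_y+(A_xA)s=0.$$
By Corollary \ref{zeros}, the orders of the zeros of $df$ add up to $2k-2$. Finally, $df=d\pi\circ du$ vanishes at each point to at least the order that $du$ does.
\end{proof}

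\begin{theorem}\label{manifold}
The space $\M$ is a smooth oriented manifold of dimension $6k+1$ with boundary $\M_0\sqcup\M_1$.
\end{theorem}

\begin{proof}
Let $(t,u)\in\M$. We have $\deg T_u\geq2$, and $\deg N_u\geq k$ by Lemma \ref{critical}. By Lemma \ref{linebundle}, the map $\xi\mapsto(D_u\xi,\xi(\infty))$ is onto for both $T_u$ and $N_u$. It is then onto for $u^*T\p$: solve in $N_u$, lift the solution, and correct it by a section of $T_u$.

So $D_u$ remains onto when restricted to sections vanishing at $\infty$, and there its kernel has dimension $(4+6k)-4=6k$. The implicit function theorem and elliptic regularity [MS, Appendices A and B] show that $\M$ is a manifold of dimension $6k+1$ on which $t$ is a submersion, with boundary the fibers over $0$ and $1$. Multiple covers need no separate treatment, since we do not divide by reparameterizations.

Deforming $R$ linearly to zero orients the determinant line of $D_u$, and hence $\ker D_u$, continuously in $(t,u)$ [MS, Section 3.2 and Appendix A.2]. The exact sequence
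$$0\m T_u\M_t\m\ker D_u\m T_{m_0}\p\m0$$
then orients the fibers $\M_t$, and together with the coordinate $t$ this orients $\M$.
\end{proof}

\section{Construction of a proper retraction}

In this section we construct a proper retraction $r:\M\m\M_0$. We first choose substitutes for the coordinate lines.

\begin{lemma}\label{triangle}
There are $J_t$-lines $L_0^t,L_1^t,L_2^t$, depending smoothly on $t$, such that for each $t$ they miss $m_0$ and $L_0^t\cap L_1^t\cap L_2^t=\emptyset$.
\end{lemma}

\begin{proof}
As $t$ varies, the $J_t$-lines through two given points sweep out the smooth image of a $3$-manifold, which has measure zero in $\p$. We can therefore choose points $p_0,p_1,p_2$, one after another, so that $m_0,p_0,p_1,p_2$ are distinct and no three of them lie on a $J_t$-line for any $t$. Take the three $J_t$-lines that join two of $p_0,p_1,p_2$.
\end{proof}

The lines $L_a^0$ are ordinary lines. Choose homogeneous coordinates in which they are the coordinate lines and $m_0=[1:1:1]$. Then $(P_0,P_1,P_2)\mapsto[P_0:P_1:P_2]$ is a homeomorphism onto $\M_0$ from the space of triples of monic polynomials of degree $k$ with no root common to all three.

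\begin{definition}
For $(t,u)\in\M$ and $a\in\{0,1,2\}$, let $P_a$ be the monic polynomial whose roots are the points of $u^{-1}(L_a^t)$, with the local intersection numbers as multiplicities. Set $r(t,u)=[P_0:P_1:P_2]$.
\end{definition}

Since $u(\infty)=m_0\notin L_a^t$, Theorem \ref{positivity} applies and all the roots lie in $\C$. Each $P_a$ has degree $k$, the total intersection number. The three polynomials have no common root because the three lines have no common point. Thus $r$ takes values in $\M_0$, and it is the identity on $\M_0$.

Both the continuity and the properness of $r$ follow from the next lemma. For a closed disk $B\subset\s$ with $u(\partial B)\cap L=\emptyset$, we write $u|_B\cdot L$ for the intersection number of $u|_B$ with $L$.

\begin{lemma}\label{area}
Let $(t_n,u_n)\in\M$ with $t_n\to t$, and let $u:\s\m\p$ be smooth. Suppose that $u_n\to u$ in $C^1$ on $\partial B$ and that $u(\partial B)$ misses $L_a^t$. Then, as $n\to\infty$,
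$$u_n|_B\cdot L_a^{t_n}-u|_B\cdot L_a^t=\int_Bu_n^*\omega-\int_Bu^*\omega+o(1).$$
\end{lemma}

\begin{proof}
Consider the cooriented codimension two submanifold $\Lambda=\bigcup_\tau\{\tau\}\times L_a^\tau$ of $[0,1]\times\p$. The intersection number of any $2$-cycle with $\Lambda$ equals the integral of $\omega$ over it, since both are $1$ on the class of a line. Apply this to the difference of the disks $(t_n,u_n|_B)$ and $(t,u|_B)$, closed up by the cylinder of short geodesics between their boundaries. For large $n$ this cylinder misses $\Lambda$, and the integral of $\omega$ over it tends to zero.
\end{proof}

\begin{theorem}\label{proper}
The map $r:\M\m\M_0$ is continuous and proper.
\end{theorem}

\begin{proof}
Suppose that $(t_n,u_n)\to(t,u)$ in $\M$. Surround the points of $u^{-1}(L_a^t)$ by small disjoint disks $B$. In Lemma \ref{area}, the right side tends to zero and the left side is an integer. So for large $n$, the $a$'th polynomials of $(t_n,u_n)$ and of $(t,u)$ have the same number of roots in each $B$. This accounts for all $k$ roots, and so $r$ is continuous.

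Now suppose only that $r(t_n,u_n)$ converges to a point $[P_0:P_1:P_2]$ of $\M_0$. We must find a subsequence of $(t_n,u_n)$ that converges in $\M$. Pass to a subsequence for which $t_n\to t$ and the conclusion of Theorem \ref{compactness} holds, with limit $u$ and finite set $Z$. We claim:
\begin{equation}\label{claim}
\text{if $u(\s)\not\subset L_a^t$, then every point of $Z$ is a root of $P_a$ in $\C$.}
\end{equation}

Let $z\in Z$, and let $B$ be any sufficiently small closed disk centered at $z$. Then $\partial B$ misses the finite set $Z\cup u^{-1}(L_a^t)$, and
$$\lim_{n\to\infty}\int_Bu_n^*\omega>\int_Bu^*\omega.$$
By Lemma \ref{area} and Theorem \ref{positivity}, $u_n|_B\cdot L_a^{t_n}>u|_B\cdot L_a^t\geq0$ for large $n$. So $B$ contains a root of the $a$'th polynomial of $(t_n,u_n)$. The roots of these polynomials converge to those of $P_a$, so $B$ contains a root of $P_a$. Shrinking $B$ proves \eqref{claim}.

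Since the three lines have no common point, at least one of them does not contain $u(\s)$. By \eqref{claim}, $\infty\notin Z$. Hence $u(\infty)=\lim u_n(\infty)=m_0$, and so none of the three lines contains $u(\s)$. By \eqref{claim} again, any point of $Z$ is a common root of $P_0$, $P_1$ and $P_2$. Therefore $Z$ is empty, $u_n\to u$ in $C^\infty$ on all of $\s$, and $(t,u)\in\M$.
\end{proof}

\section{Comparison of homology classes}

It remains to move homology classes from one end of $\M$ to the other. Theorem \ref{main} follows at once from Theorem \ref{segal} and the next statement, which holds in every dimension.

\begin{theorem}\label{image}
For every compatible almost complex structure $J$, the image of $H_*(\Hol_k^*(\s,(\p,J)))$ in $H_*(\Omega^2_k\p)$ contains the image of $H_*(\Hol_k^*(\s,(\p,J_0)))$.
\end{theorem}

\begin{proof}
Take $J_1=J$. By Theorem \ref{manifold}, a triangulation of $\M$ gives a locally finite fundamental chain $[\M]$ with $\partial[\M]=[\M_1]-[\M_0]$. By Poincar\'e duality [H, Theorem 3.35], every class in $H_j(\M_0)$ is represented by $[\M_0]\cap\alpha$ for some compactly supported singular cocycle $\alpha$ of degree $6k-j$ on $\M_0$.

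By Theorem \ref{proper}, the cocycle $r^*\alpha$ on $\M$ has compact support, so $[\M]\cap r^*\alpha$ is a finite chain. Since $r$ is the identity on $\M_0$,
$$\pm\,\partial\big([\M]\cap r^*\alpha\big)=[\M_1]\cap r^*\alpha-[\M_0]\cap\alpha.$$
Thus every cycle in $\M_0$ is homologous in $\M$ to a cycle in $\M_1$. Now apply the map $\M\m\Omega^2_k\p$, $(t,u)\mapsto u$, which restricts to $i$ on both ends.
\end{proof}

\paragraph{Remark} Applying $r$ to the last formula shows that $[\M_0]\cap\alpha\mapsto[\M_1]\cap r^*\alpha$ defines a right inverse of $r_*:H_*(\M_1)\m H_*(\M_0)$. So $H_*(\Hol_k^*(\s,(\p,J_0)))$ is a direct summand of $H_*(\Hol_k^*(\s,(\p,J)))$. The closing remark of [Mi] obtains it as a quotient of the homology of the $J$-holomorphic maps of degree $k+1$. Our argument does not decide whether the complementary summand vanishes in Segal's range, which a full answer to Eliashberg's question would require.

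\section*{References}
\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

[BM] Boyer C. P., Mann B. M.: Monopoles, non-linear $\sigma$ models, and two-fold loop spaces. Comm. Math. Phys. 115, 571--594 (1988).

[CCMM] Cohen F. R., Cohen R. L., Mann B. M., Milgram R. J.: The topology of rational functions and divisors of surfaces. Acta Math. 166, 163--221 (1991).

[D] Duval J.: Un th\'eor\`eme de Green presque complexe. Ann. Inst. Fourier 54 (2004). arXiv:math/0311299.

[DT] Das R., Tosteson P.: Homology of spaces of curves on blowups. Preprint (2024).

[G] Gromov M.: Pseudo holomorphic curves in symplectic manifolds. Invent. Math. 82, 307--347 (1985).

[H] Hatcher A.: Algebraic Topology. Cambridge University Press, 2002.

[HLS] Hofer H., Lizan V., Sikorav J.-C.: On genericity for holomorphic curves in four-dimensional almost-complex manifolds. J. Geom. Anal. 7, 149--159 (1997).

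[IS] Ivashkovich S., Shevchishin V.: Structure of the moduli space in a neighborhood of a cusp-curve and meromorphic hulls. Invent. Math. 136, 571--602 (1999). See also arXiv:math/9804014, Section 2.

[Mc] McDuff D.: The local behaviour of holomorphic curves in almost complex 4-manifolds. J. Differential Geom. 34 (1991).

[Mi] Miller J.: Homological stability properties of spaces of rational $J$-holomorphic curves in $\p$. Algebr. Geom. Topol. 13, 453--478 (2013). arXiv:1110.1665.

[Mi2] Miller J.: The topology of the space of $J$-holomorphic maps to $\C P^2$. Geom. Topol. 19, 1829--1894 (2015).

[MS] McDuff D., Salamon D.: $J$-holomorphic Curves and Symplectic Topology. Second edition, Amer. Math. Soc. Colloq. Publ. 52, 2012.

[S] Sikorav J.-C.: Dual elliptic structures on $\C P^2$. arXiv:math/0008234.

[Se] Segal G.: The topology of spaces of rational functions. Acta Math. 143, 39--72 (1979).

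\endgroup
\end{document}
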